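\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eE}{\mathbb{E}}
\newcommand{\rR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{On the maximum capacity of an additive channel with log--concave noise under an average power constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest capacity of a power--constrained additive channel whose noise has a log--concave density and a given variance is determined. At every signal--to--noise ratio the maximum is attained by one--sided exponential noise and by no other noise. Earlier bounds for this class exceed the Gaussian capacity by a fixed constant, and the best of them is tight only in the limit of infinite power. The bound obtained here is exact at all powers, and the input that attains it is given explicitly. The proof relaxes the capacity problem to a maximum entropy (maxent) problem with one moment constraint and a continuum of inequality constraints, and derives a differential inequality for its value. A sharp square--root bound at low power and a new proof that the exponential distribution minimizes entropy among log--concave distributions of given variance are obtained as consequences.
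\end{abstract}

\section{Introduction}

Consider a memoryless channel $Y=X+N$ whose input has average power at most $P$, and suppose that only the variance $\sigma^2$ of the noise is known. Gaussian noise gives the smallest capacity, $\frac12\ln(1+P/\sigma^2)$ \cite{shannon}. There is no largest capacity, because noise that is nearly discrete can be removed almost perfectly. The opposite extremal problem becomes meaningful once the shape of the noise density is restricted. A natural restriction is log--concavity, which is satisfied by the Gaussian, Laplace, logistic, uniform, and exponential densities. One is then led to ask which log--concave noise is most favorable for communication, and what capacity it allows.

Earlier work approaches this question through the inequality
\begin{equation}\label{eq:shannon}
C_N(P)\le \tfrac12\ln\big(2\pi e(P+\sigma^2)\big)-h(N)
\end{equation}
for the capacity $C_N(P)$ \cite{shannon,ihara}, combined with a lower bound on the noise entropy $h(N)$. Such bounds were obtained by Bobkov and Madiman \cite{bm} and by Marsiglietti and Kostina \cite{mk}. Madiman, Nayar, and Tkocz \cite{mnt} proved that the uniform distribution has the least entropy among {\em symmetric} log--concave distributions of given variance. They asked which noise in that class maximizes the capacity itself \cite[Question~1]{mnt}. The question was repeated by Zhang \cite{zhang}, who computed the capacity for uniform noise. For the {\em whole} log--concave class, Melbourne, Nayar, and Roberto \cite{mnr} proved that the exponential distribution has the least entropy, which gives
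\begin{equation}\label{eq:mnr}
C_N(P)\le \tfrac12\ln(1+P/\sigma^2)+\tfrac12\ln(2\pi/e).
\end{equation}
This is the best bound for the class that we know of, and it is the best that \eqref{eq:shannon} can give. It is not attained at any finite power, and it does not tend to zero with $P$. The loss occurs because \eqref{eq:shannon} allows the output to be Gaussian, whereas the possible output densities depend on the noise.

We solve the extremal problem for the whole log--concave class. One--sided exponential noise is shown to be the unique maximizer at every power, and its capacity is computed. The results of \cite{mnt,mnr} concern the entropy of the noise, which governs the limit $P\to\infty$. Ours concern the capacity at each $P$, and contain the entropy theorem of \cite{mnr} as a limiting case without using it. Verd\'u \cite{verdu} found the capacity for exponential noise when the input is nonnegative and its mean is constrained. The constraint here is on the second moment, and the optimal distributions are different. Since the extremal noise is not symmetric, our theorem does not identify the maximizer within the symmetric subclass considered in \cite{mnt}.

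Our method retains one more property of the output than \eqref{eq:shannon} does. Adding an independent variable to a log--concave one can only increase the distance between any two quantiles \cite{lewis,droste}. We maximize entropy subject to these inequalities and to the variance constraint. Existence of the maxent density follows from a theorem of Ishwar and Moulin \cite{im}. The density turns out to be assembled from Gaussian pieces and translated pieces of the noise density. The noise pieces control the Lagrange multiplier of the variance constraint, and the Gaussian pieces control the entropy. Together they yield a differential inequality in $P$, which is an equality for exponential noise.

Section~\ref{sec:background} fixes notation and formulates the two optimization problems. Section~\ref{sec:main} states the results. All proofs are in the appendices.

\section{Background and problem statement}\label{sec:background}

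{\bf Notation:} Logarithms are natural. The differential entropy of a probability density function (pdf) $q$ on $\rR$ is $h(q):=-\int q\ln q$, and $h(Y):=h(q)$ if $Y$ has pdf $q$. Inequalities between measurable functions hold almost everywhere (a.e.). The variable $U$ is uniform on $(0,1)$, and
\[
K(u,v):=\min(u,v)-uv,\qquad u,v\in[0,1].
\]
An interval $J=(u_1,u_2)\subseteq(0,1)$ has {\em length} $\ell_J:=u_2-u_1$ and {\em depth} $b_J:=\min(u_1,1-u_2)$.

\begin{definition}[Log--concave noise]
A random variable $N$ is log--concave if it has a pdf $f$ whose logarithm is concave, with the value $-\infty$ allowed. It is {\em exponential} if it is a nonconstant affine function of a variable with pdf $e^{-z}$, $z>0$.
\end{definition}

The capacity of the channel with noise $N$ is
\[
C_N(P):=\sup_{\eE X^2\le P}\big[h(X+N)-h(N)\big],
\]
where $X$ is independent of $N$. It is unchanged if $N$ is translated or reflected, and $C_N(P)=C_{N/\sigma}(P/\sigma^2)$. We therefore assume from now on that {\em $N$ is log--concave with unit variance}, so that $P$ is the signal--to--noise ratio. Our goal is to maximize $C_N(P)$ over all such $N$.

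\begin{definition}[Profile]
The profile of a pdf $q$ with distribution function $Q$ is $g_q(u):=q(Q^{-1}(u))$, $0<u<1$. The profile of the noise is denoted by $g$.
\end{definition}

The function $g$ is positive and concave (Fact~\ref{fact:profile}), and we extend it continuously to $[0,1]$. Exponential noise corresponds to $g$ being a multiple of $1-u$ or of $u$.

\begin{definition}[Relaxed capacity]
For $P\ge0$ let
\[
\Omega(P):=\Big\{\text{pdf } q:\ q\le g\circ Q,\ \int y^2q(y)\,dy\le1+P\Big\},
\]
and let $\Gamma(P):=\sup_{q\in\Omega(P)}h(q)-h(N)$.
\end{definition}

Let $F$ be the distribution function of $N$. By Jensen's inequality, the pdf $q$ of $X+N$ satisfies
\[
q(y)=\eE f(y-X)\le\eE\, g(F(y-X))\le g(Q(y)).
\]
This is the quantile property of \cite{lewis,droste} mentioned above. It is invariant under translation, so the centered output of any admissible input has its pdf in $\Omega(P)$. Consequently
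\begin{equation}\label{eq:relax}
C_N(P)\le\Gamma(P).
\end{equation}

\section{The optimal noise and the maxent output distribution}\label{sec:main}

The extremal capacity is given in parametric form. For $t>0$ define
\begin{align}
m(t)&:=t\int_0^\infty e^{(t-1)s-ts^2/2}\,ds,\quad a(t):=\frac{m(t)}{1+m(t)},\nonumber\\
c(t)&:=-\ln(1-a(t))+\frac{1-t}{2}-\frac{a(t)}{2t}.\label{eq:c}
\end{align}
Appendix~\ref{app:exp} shows that $t\mapsto t-a(t)$ is an increasing bijection of $(0,\infty)$. Let $t_P$ be the solution of $t-a(t)=P$, and put
\[
C_*(P):=c(t_P).
\]
The following theorem is our main result. It is proved in Appendix~\ref{app:main}.

\begin{theorem}[Optimality of exponential noise]\label{thm:main}
For every log--concave $N$ of unit variance and every $P>0$,
\[
C_N(P)\le C_*(P),
\]
with equality if and only if $N$ is exponential.
\end{theorem}

\begin{remark}
Let $N$ have pdf $e^{-z}$, $z>0$, and write $t=t_P$ and $p=1-a(t)$. Define
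\begin{equation}\label{eq:qt}
q_t(y):=\begin{cases}p\,e^{((t-1)^2-y^2)/(2t)},&y\le t-1,\\ p\,e^{-(y-t+1)},&y>t-1.\end{cases}
\end{equation}
Capacity is attained by the input with pdf $t^{-1}(t+1-x)\,q_t(x-1)$ on $x<t$. The centered output has pdf $q_t$, a Gaussian piece joined continuously to an exponential tail.
\end{remark}

\begin{corollary}\label{cor:limits}
Let $N$ be log--concave with unit variance.
\begin{enumerate}
\item $C_N(P)\le\sqrt P$ for all $P>0$. For exponential noise, $C_N(P)/\sqrt P\to1$ as $P\to0$.
\item $h(N)\ge1$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part 2 is the entropy theorem of \cite{mnr}. Since $q_t$ is not Gaussian, $C_*(P)$ is strictly smaller than the right side of \eqref{eq:mnr} at every $P$. At $P=0.01$, for example, \eqref{eq:mnr} gives $0.42$ nat, while $C_*(P)\le0.1$ nat.
\end{remark}

Theorem~\ref{thm:main} rests on two results about the relaxed problem. The first, proved in Appendix~\ref{app:maxent}, describes its solution.

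\begin{theorem}[Existence and form of the maxent pdf]\label{thm:maxent}
The function $\Gamma$ is finite and concave on $[0,\infty)$, and $\Gamma(0+)=0$. For $P>0$, the set $\Omega(P)$ contains a unique pdf $q$ of maximum entropy, and every supergradient of $\Gamma$ at $P$ is positive. If $1/(2t)$ is such a supergradient, there is a continuous function $H$ on $[0,1]$, positive and $C^2$ on $(0,1)$, with
\begin{equation}\label{eq:ode}
H''=-\frac{1}{t\min(g,H)},\qquad H(0)=H(1)=0,
\end{equation}
such that $g_q=\min(g,H)$. Moreover,
\begin{align}
\Gamma(P)&=\int_0^1\ln\max(1,g/H)\,du,\label{eq:value}\\
1+P&=t\int_0^1\max(1,H/g)\,du.\label{eq:power}
\end{align}
\end{theorem}

\begin{remark}\label{rem:intervals}
We call the components of $\{H<g\}$ in $(0,1)$ {\em free intervals}, the components of $\{H>g\}$ {\em tight intervals}, and the remaining points of $(0,1)$ {\em contact points}. On the range of quantiles given by a free interval, $q$ is proportional to $e^{-y^2/(2t)}$. On that given by a tight interval, $q$ is a translate of a piece of $f$. The number of intervals need not be finite.
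\end{remark}

The second result, proved in Appendix~\ref{app:main}, shows that exponential noise is extremal even for the relaxed problem.

\begin{theorem}[Maximum of the relaxed capacity]\label{thm:relaxed}
For every $P>0$ we have $\Gamma(P)\le C_*(P)$. The inequality is strict unless $N$ is exponential.
\end{theorem}

\begin{remark}
Let $\Psi$ be the increasing function on $[0,1)$ defined by $\Psi(a(t))=c(t)$ and $\Psi(0)=0$. The proof attaches to the maxent pdf a number $\delta\le1$, at least the total length of the free intervals, such that $t\ge P+\delta$ and, when $\delta<1$, $\Gamma(P)\le\Psi(\delta)$. Eliminating $\delta$ gives
\[
\Gamma'(P)\le\frac{1}{2\,[P+\Psi^{-1}(\Gamma(P))]}.
\]
The function $C_*$ satisfies this relation with equality.
\end{remark}

\appendices

\section{Preliminaries}

\begin{fact}[{\cite[Proposition~A.1]{bobkov}}]\label{fact:profile}
The profile $g$ of a log--concave pdf is positive and concave on $(0,1)$. The quantile function $x:=F^{-1}$ satisfies $x'=1/g$. In particular, $g$ is bounded and $\ln g$ is integrable.
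\end{fact}

\begin{fact}[Hoeffding's formula]\label{fact:hoeffding}
If $w\ge0$ is locally integrable on $(0,1)$ and $y$ is a primitive of $w$, then
\[
\Var y(U)=\iint K(u,v)\,w(u)w(v)\,du\,dv.
\]
If $Y$ has distribution function $Q$, then $\Var Y=\iint K(Q(y),Q(y'))\,dy\,dy'$.
\end{fact}

Both identities follow from Fubini's theorem on writing the variance as half the mean squared difference of two independent copies.

\begin{fact}[Existence of a maxent pdf \cite{im}]\label{fact:im}
Let $\Omega$ be a convex, $L^1$--closed set of pdfs on $\rR$ with uniformly bounded second moments. If some member has entropy greater than $-\infty$, then $\Omega$ contains a unique pdf of maximum entropy.
\end{fact}

This is the existence theorem of \cite{im} with $y^2$ as the stabilizing function.

\begin{fact}\label{fact:var}
Let $Z$ be log--concave. If $Z\ge0$, then $\Var Z\le(\eE Z)^2$. If $0\le Z\le w$, then $\Var Z\le w^2/12$.
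\end{fact}

These bounds are classical, and we recall the argument. Compare the pdf of $Z$ with the log--affine pdf on $[0,\infty)$, respectively $[0,w]$, that has the same mean. Unless the two coincide, the first exceeds the second on a bounded interval with endpoints $z_1,z_2$, and nowhere else. Integrating their difference against $(z-z_1)(z-z_2)$ shows that the log--affine pdf has the larger variance. That variance is $(\eE Z)^2$ in the first case. In the second it is $w^2/12$ or has the form $\frac{w^2}{4}(s^{-2}-\sinh^{-2}s)\le w^2/12$.

\begin{fact}[Comparison principle]\label{fact:comp}
Let $A$ and $B$ be continuous on $[0,a]$ and positive and $C^2$ on $(0,a)$. Suppose that $A''\le-1/(sA)$ and $B''=-1/(\tau B)$ with $0<s\le\tau$. If $A\ge B$ at both endpoints, then $A\ge B$ throughout.
\end{fact}

Indeed, at a negative minimum of $A-B$ we would have $sA<\tau B$, and hence $(A-B)''<0$.

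\section{Exponential noise}\label{app:exp}

\subsubsection{The parametrization}
In this appendix $a=a(t)$, $p:=1-a$, $P:=t-a$, and a dot denotes $d/dt$.

We have $m(t)=t\,\eE e^{tW}$, where $W=Z-Z^2/2$ and $Z$ has pdf $e^{-z}$. Since $\eE W=0$ and $W\le1/2$, the function $\eE e^{tW}$ is nondecreasing in $t>0$ and equals $1+O(t^2)$ near zero. Thus $a$ is an increasing bijection from $(0,\infty)$ onto $(0,1)$, and
\begin{equation}\label{eq:mbounds}
t\le\frac{a}{1-a},\qquad a=t-t^2+O(t^3)\quad(t\to0).
\end{equation}
In particular $c(0+)=0$.

Let $\mu_j:=\int_0^\infty s^je^{(t-1)s-ts^2/2}ds$. Integration by parts gives $t\mu_1=1+(t-1)\mu_0$ and $t\mu_2=\mu_0+(t-1)\mu_1$. Therefore
\[
\dot m=\mu_0+t\mu_1-\frac t2\mu_2=\frac{t+1}{2t}+\frac{t^2+t-1}{2t^2}\,m.
\]
Writing $z:=\dot a=p^2\dot m$ and differentiating \eqref{eq:c}, we obtain
\begin{equation}\label{eq:z}
z=\frac p2\Big(1+\frac{P}{t^2}\Big),\quad \dot c=\frac{1-z}{2t},\quad \Psi'(a)=\frac{1-z}{2tz}.
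\end{equation}
Since $m(1)=\sqrt{\pi/2}$, we have $a_1:=a(1)=0.5562\ldots$

\begin{proposition}\label{prop:psi}
The function $\Psi$ has the following properties.
\begin{itemize}
\item[(i)] $\Psi'\ge0.9$ on $(0,1)$.
\item[(ii)] $\Psi'\ge1$ on $[a_1,1)$.
\item[(iii)] $\Psi(a)\le a$ on $[0,a_1]$.
\item[(iv)] $\Psi(a)\ge a$ on $[3/4,1)$.
\end{itemize}
\end{proposition}

\begin{IEEEproof}
Fix $k>0$ and let $\zeta(t):=1/(1+kt)$. By \eqref{eq:z}, $\Psi'\ge k/2$ exactly when $z\le\zeta$. Differentiating the formula for $z$ gives
\[
\dot z=-\frac{z^2}{p}+\frac{p(1-z)}{2t^2}-\frac{2z-p}{t}.
\]
When $z\le1$ the right side increases with $p$, and $p\le1/(1+t)$ by \eqref{eq:mbounds}. Hence, at any point where $z=\zeta$,
\begin{multline}\label{eq:barrier}
\frac{t(1+t)}{\zeta^2}(\dot z-\dot\zeta)\le\Big(\frac k2-1\Big)+\Big(\frac{k^2}{2}+k-3\Big)t\\
+(k^2-k-2)t^2-t^3.
\end{multline}

(i) For $k=1.8$ the right side of \eqref{eq:barrier} is $-0.1+0.42t-0.56t^2-t^3$. It is negative because $0.42^2<4(0.1)(0.56)$. So $z-\zeta$ has a negative derivative at each of its zeros. If $z\ge\zeta$ at some $t_0$, it follows that $z\ge\zeta$ on $(0,t_0)$. On that interval $P=\int_0^t(1-z)\le0.9t^2$, and \eqref{eq:z} gives $z\le0.95$. This contradicts $\zeta(0+)=1$. Thus $z<\zeta$ everywhere.

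(ii) For $k=2$ the right side of \eqref{eq:barrier} is $t-t^3$, which is negative for $t>1$. Also $z(1)=(1-a_1)(2-a_1)/2<0.321<\zeta(1)$. Hence $z<\zeta$ for all $t\ge1$.

(iii) If $a\le0.38$, then $t\le a/(1-a)\le\sqrt a$. The function $s\mapsto s+a/s$ decreases on $(0,\sqrt a\,]$, so \eqref{eq:c} gives
\[
\Psi(a)\le-\ln(1-a)-\frac{a^2}{2(1-a)}\le a,
\]
the last step by comparing power series. Next,
\[
\Psi(a_1)-a_1=\ln(1+\sqrt{\pi/2})-\tfrac32a_1<-0.021.
\]
For $0.38\le a\le a_1$, part (i) now gives $\Psi(a)-a<-0.021+0.1(a_1-a)<0$.

(iv) With $y=(t-1)/\sqrt t\ge0$, expansion in powers of $y$ gives
\[
\frac{m(t)}{\sqrt t}=\int_0^\infty e^{ys-s^2/2}ds\ge\sqrt{\frac\pi2}\,e^{y^2/2}+y+\frac{y^3}{3}.
\]
Thus $m(1.85)>1.36\,(1.52+0.62+0.08)>3$, and the value $a=3/4$ is taken at some $t\in(1,1.85)$. Since $t/2+3/(8t)$ increases on this interval,
\[
\Psi(3/4)\ge\ln4+0.5-0.925-0.203>3/4.
\]
Part (ii) extends the inequality to all $a\ge3/4$.
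\end{IEEEproof}

The proof of (i) shows that $\dot P=1-z>0$, so $t_P$ is well defined. By \eqref{eq:z},
\begin{equation}\label{eq:Cstar}
C_*(P)=\Psi(t_P-P),\qquad C_*'(P)=\frac{1}{2t_P}.
\end{equation}
In particular, $C_*$ is concave and $C_*(0+)=0$.

\subsubsection{Achievability}
The two pieces of $q_t$ in \eqref{eq:qt} have masses $pm(t)=a$ and $p$, so $q_t$ is a pdf. Integration by parts gives
\[
\int_{-\infty}^{t-1}yq_t=-tp,\qquad\int_{-\infty}^{t-1}y^2q_t=ta-t(t-1)p.
\]
The corresponding integrals over the tail are $tp$ and $(t^2+1)p$. Hence $q_t$ has mean zero and variance $t+p=1+P$. Its entropy is
\[
-\ln p+\frac{ta-t(t-1)p-(t-1)^2a}{2t}+p=1+c(t).
\]
The function $q_t+q_t'$ equals $(1-y/t)q_t(y)$ for $y<t-1$ and vanishes for $y>t-1$. It is therefore a pdf. Its convolution with $e^{-z}$, $z>0$, is $e^{-y}\int_{-\infty}^y(e^sq_t(s))'ds=q_t(y)$. So it has mean $-1$ and variance $P$, and its translate by $1$ is an admissible input. The exponential noise has entropy $1$, and we conclude that
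\begin{equation}\label{eq:achieve}
C_N(P)\ge C_*(P)\quad\text{if $N$ is exponential.}
\end{equation}

\subsubsection{The model profile}
For $a=a(\tau)$, let $H_a$ be the profile of $q_\tau$ restricted to $[0,a]$. At $u=\int_{-\infty}^yq_\tau$ we have $H_a'(u)=-y/\tau$. It follows that
\begin{equation}\label{eq:model}
\begin{gathered}
H_a''=-1/(\tau H_a),\qquad H_a(0)=0,\\
H_a(a)=1-a,\qquad H_a'(a)=-1+1/\tau.
\end{gathered}
\end{equation}
Put $r_a(u):=(1-u)/H_a(u)$ for $0<u\le a$. The profile of $q_\tau$ equals $1-u$ on $[a,1]$, so
\begin{equation}\label{eq:psiint}
\int_0^a\ln r_a=h(q_\tau)-1=\Psi(a).
\end{equation}

\begin{proposition}\label{prop:model}
The function $r_a$ decreases strictly from $+\infty$ to $1$. For $0<\alpha<a$,
\[
\int_\alpha^a\ln r_a<\Psi(a)-\Psi(\alpha).
\]
\end{proposition}

\begin{IEEEproof}
The derivative of $1/r_a$ has the sign of $(1-u)H_a'+H_a$. This expression is decreasing and is positive at $u=a$, which proves the first claim. In particular $H_a(\alpha)<1-\alpha=H_\alpha(\alpha)$. Fact~\ref{fact:comp} then gives $H_\alpha\ge H_a$ on $[0,\alpha]$, and the inequality is strict near $\alpha$. Hence $\int_0^\alpha\ln r_a>\Psi(\alpha)$. Subtract this from \eqref{eq:psiint}.
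\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:maxent}}\label{app:maxent}

For a measurable function $\rho\ge1$ on $(0,1)$, define
\[
S(\rho):=\int_0^1\ln\rho,\quad V(\rho):=\iint K(u,v)\frac{\rho(u)\rho(v)}{g(u)g(v)}\,du\,dv.
\]
Fact~\ref{fact:hoeffding} gives $V(1)=1$. Since $\rho(u)\rho(v)-1\ge\rho(u)-1$,
\begin{equation}\label{eq:coercive}
V(\rho)-1\ge\frac{1}{2\|g\|_\infty^2}\int_0^1u(1-u)(\rho-1)\,du.
\end{equation}
Using $\ln\rho\le3(\rho-1)^{1/3}$, H\"older's inequality, and the integrability of $(u(1-u))^{-1/2}$, we obtain
\begin{equation}\label{eq:cuberoot}
0\le S(\rho)\le M\,(V(\rho)-1)^{1/3}
\end{equation}
for a constant $M$ that depends only on $g$.

Let $Y$ have pdf $q\in\Omega(P)$, and put $\rho=g/g_q\ge1$. The variable $Q(Y)$ is uniform and $Q^{-1}(Q(Y))=Y$ almost surely. Thus $h(q)=-\int\ln g_q=h(N)+S(\rho)$. Restricting the second integral in Fact~\ref{fact:hoeffding} to $\{q>0\}^2$ gives $V(\rho)\le\Var Y\le1+P$.

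Conversely, let $V(\rho)\le1+P$. By \eqref{eq:coercive}, $\rho/g$ is locally integrable. Let $y$ be its primitive with $\eE\,y(U)=0$. Then $y(U)$ has variance $V(\rho)$ and a pdf with profile $g/\rho$. This pdf belongs to $\Omega(P)$ and has entropy $h(N)+S(\rho)$. We have shown that
\[
\Gamma(P)=\sup\{S(\rho):\rho\ge1,\ V(\rho)\le1+P\}.
\]
The functional $S$ is concave. The functional $V$ is convex, being the variance of a variable that depends linearly on $\rho$. Hence $\Gamma$ is concave. By \eqref{eq:cuberoot} it is finite and $\Gamma(0+)=0$. Constant functions $\rho$ give $\Gamma(P)\ge\frac12\ln(1+P)$. So $\Gamma$ is unbounded and its supergradients are positive.

The set $\Omega(P)$ is convex because $g$ is concave, and it contains the centered noise pdf. It is closed in $L^1$. Indeed, $L^1$ convergence gives uniform convergence of distribution functions and a.e.\ convergence along a subsequence, and Fatou's lemma preserves the moment constraint. Fact~\ref{fact:im} now provides a unique maxent pdf $q$. Let $\rho=g/g_q$.

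Let $1/(2t)$ be a supergradient of $\Gamma$ at $P$. Every $\tilde\rho\ge1$ with $V(\tilde\rho)<\infty$ satisfies
\[
S(\tilde\rho)\le\Gamma(V(\tilde\rho)-1)\le S(\rho)+\frac{V(\tilde\rho)-1-P}{2t}.
\]
The choice $\tilde\rho=\rho$ shows that $V(\rho)=1+P$. Therefore $\rho$ maximizes $S-V/(2t)$. With $y$ the centered primitive of $\rho/g$, define
\begin{equation}\label{eq:H}
H(u):=\frac1t\int_0^1K(u,v)\frac{\rho(v)}{g(v)}\,dv=\frac1t\int_u^1y(v)\,dv.
\end{equation}
This function is continuous, is positive on $(0,1)$, and vanishes at both endpoints.

For a measurable set $B$, let $\psi=\rho\mathbf 1_B$ or $\psi=-(\rho-1)\mathbf 1_B$. Then $\rho+\epsilon\psi\ge1$ for $0\le\epsilon\le1$. Since $|\psi|\le\rho$, we may differentiate at $\epsilon=0$ under the integral signs, and we obtain
\[
\int_0^1\psi\,\Big(\frac1\rho-\frac Hg\Big)\le0.
\]
Thus $\rho\ge g/H$, with equality where $\rho>1$. In other words,
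\begin{equation}\label{eq:rho}
\rho=\max(1,g/H).
\end{equation}
We use this continuous version of $\rho$ from now on. Equations \eqref{eq:H} and \eqref{eq:rho} give $g_q=\min(g,H)$, \eqref{eq:ode}, and \eqref{eq:value}. Finally, $V(\rho)=t\int H\rho/g$, which is \eqref{eq:power}.\done

\section{Proofs of the extremal theorems}\label{app:main}

Fix $P>0$ and a supergradient $1/(2t)$ of $\Gamma$ at $P$. Let $H$ and $\rho$ be as in Appendix~\ref{app:maxent}. Both $g$ and $H$ are concave and nonnegative. Replacing $N$ by $-N$ corresponds to the reflection $u\mapsto1-u$, so each estimate below has a mirror image.

For an interval $J$, write
\[
v_J:=\Var\big(x(U)\mid U\in J\big),\qquad S_J:=\int_J\ln\rho.
\]
By \eqref{eq:value}, $\Gamma(P)$ is the sum of $S_J$ over the free intervals. There is at least one free interval because $\Gamma(P)>0$. Define
\[
\delta:=1-\sum_{J\ \mathrm{tight}}\ell_Jv_J.
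\]

\subsubsection{Tight intervals}

\begin{proposition}\label{prop:t}
$t\ge P+\delta$.
\end{proposition}

\begin{IEEEproof}
Let $J=(u_1,u_2)$ be tight, and let $\Lambda$ be the affine function that agrees with $H$ at $u_1$ and $u_2$. At each endpoint either $H=g$ or $H=0$. Since $g$ is concave and nonnegative, $g\ge\Lambda$ on $J$.

Now subtract from $K(\cdot,v)$ its affine interpolant at $u_1,u_2$. On $J$, the difference is zero if $v\notin J$. If $v\in J$, it is $\ell_JK(\bar u,\bar v)$, where $\bar u:=(u-u_1)/\ell_J$. Since $\rho=1$ on $J$, \eqref{eq:H} and Fact~\ref{fact:hoeffding} give
\begin{align*}
t\int_J\frac{H-g}{g}&\le t\int_J\frac{H-\Lambda}{g}\\
&=\ell_J\iint_{J^2}\frac{K(\bar u,\bar v)}{g(u)g(v)}\,du\,dv=\ell_Jv_J.
\end{align*}
Summing over $J$ and using \eqref{eq:power} yields $1+P-t\le1-\delta$.
\end{IEEEproof}

Truncation is known to reduce the variance of a log--concave variable (see, e.g., \cite{burdett}). We need a quantitative form of this.

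\begin{proposition}\label{prop:trunc}
Every interval $J$ satisfies
\[
v_J\le\Big(\frac{\ell_J}{\ell_J+2b_J}\Big)^2.
\]
In particular, $\delta$ is at least the total length of the free intervals.
\end{proposition}

\begin{IEEEproof}
Regard $v=v_J$ as a function of $(u_1,u_2)$. It is continuous on $0\le u_1<u_2\le1$. Let $d_i$ be the distance from $x(u_i)$ to the conditional mean. For $0<u_1<u_2<1$,
\[
-\frac{\partial v}{\partial u_1}=\frac{d_1^2-v}{u_2-u_1},\qquad\frac{\partial v}{\partial u_2}=\frac{d_2^2-v}{u_2-u_1}.
\]
The conditional law is log--concave, so both quantities are nonnegative by Fact~\ref{fact:var}. Thus $v\le\Var N=1$ for every interval. The same fact gives $d_1^2+d_2^2\ge(d_1+d_2)^2/2\ge6v$. Along the intervals $(u_1-s,u_2+s)$, $0\le s<b_J$, we therefore have $dv/ds\ge4v/(\ell_J+2s)$. Integrate this inequality and use $v\le1$.
\end{IEEEproof}

\subsubsection{Free intervals}

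\begin{proposition}\label{prop:point}
Let $J=(u_1,u_2)$ be free, with $u_2<1$, and let $0\le u_0<u_2$. Put
\[
\hat u:=\frac{u-u_0}{1-u_0},\qquad a:=\frac{u_2-u_0}{1-u_0},\qquad\eta:=\frac{g(u_2)}{1-u_2}.
\]
Then $\rho(u)\le r_a(\hat u)$ for all $u\in J$ with $u>u_0$. Equality at $u$ requires $g(u)=\eta(1-u)$.
\end{proposition}

\begin{IEEEproof}
We have $H(u_2)=g(u_2)$. By concavity,
\begin{equation}\label{eq:lines}
\begin{aligned}
g(u)&\le\eta(1-u)&&\text{for }u\le u_2,\\
\min(g,H)(u)&\ge\eta(1-u)&&\text{for }u\ge u_2.
\end{aligned}
\end{equation}
The second inequality, \eqref{eq:ode}, and Taylor's formula give
\begin{align*}
0=H(1)&=H(u_2)+(1-u_2)H'(u_2)+\int_{u_2}^1(1-u)H''\\
&\ge(1-u_2)\Big[\eta+H'(u_2)-\frac{1}{t\eta}\Big].
\end{align*}
Define $A(\hat u):=H(u)/(\eta(1-u_0))$ and $s:=t\eta^2$. Then
\[
A(0)\ge0,\qquad A(a)=1-a,\qquad A'(a)\le-1+1/s.
\]
Also $A''\le-1/(sA)$ on $(0,a)$, with equality at the points that correspond to $J$. At those points the first line of \eqref{eq:lines} gives $\rho(u)\le(1-\hat u)/A(\hat u)$. It remains to show that $A\ge H_a$ there.

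Let $\tau$ be the parameter with $a(\tau)=a$. If $s\le\tau$, apply Fact~\ref{fact:comp}. If $s>\tau$, then by \eqref{eq:model} the difference $D=A-H_a$ satisfies $D(a)=0$ and $D'(a)<0$. So $D$ is positive immediately to the left of $a$. At points corresponding to $J$ where $D>0$,
\[
D''=\frac{1}{\tau H_a}-\frac{1}{sA}>0.
\]
Thus $D$ keeps increasing as we move to the left, and it cannot return to zero within $J$.
\end{IEEEproof}

\begin{proposition}\label{prop:stack}
Let $J$ be free, with length $\ell<1$, and let $0\le\alpha\le b_J$. Then
\[
S_J\le\Psi(\alpha+\ell)-\Psi(\alpha).
\]
The inequality is strict unless $N$ is exponential.
\end{proposition}

\begin{IEEEproof}
Put $a=\alpha+\ell<1$. Split $J=(u_1,u_2)$ into a left part of length $\ell u_1/(1-\ell)$ and a right part of length $\ell(1-u_2)/(1-\ell)$.

Suppose that the right part is nonempty, that is, $u_2<1$. Define $u_0$ by $(1-u_0)(1-a)=1-u_2$. Then $u_0\ge0$ because $\alpha\le u_1$. In the coordinate $\hat u$ of Proposition~\ref{prop:point}, the right part becomes $(a-\hat\ell,a)$, where
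\[
\hat\ell=\ell\,\frac{1-a}{1-\ell}\le\ell.
\]
Since $r_a$ is decreasing, the average of $\ln\rho$ over the right part is at most the average of $\ln r_a$ over $(a-\ell,a)=(\alpha,a)$. By reflection, the same holds for the left part. Hence $S_J\le\int_\alpha^a\ln r_a$. The inequality now follows from \eqref{eq:psiint} if $\alpha=0$, and from Proposition~\ref{prop:model} if $\alpha>0$.

Suppose that equality holds. Then $\alpha=0$. After a reflection we may assume $u_2<1$. The right part is then $(u_0,u_2)$, and $\rho(u)=r_a(\hat u)$ throughout it. So $\rho(u)\to\infty$ as $u\downarrow u_0$. Since $\rho$ is continuous on $(0,1)$, this forces $u_0=0$. Proposition~\ref{prop:point} gives $g(u)=\eta(1-u)$ on $(0,u_2)$. Concavity gives $g(u)\le\eta(1-u)$ on $[u_2,1)$, and \eqref{eq:lines} gives the reverse inequality. Thus $N$ is exponential.
\end{IEEEproof}

For intervals away from the endpoints, a simpler estimate is often stronger.

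\begin{proposition}\label{prop:interior}
Let $J=(u_1,u_2)$ be free, with length $\ell$ and depth $b>0$. Put $\omega_J:=u_1(1-u_2)$. Then $S_J\le\ell^2/b$ and
\[
S_J\le-\ln\Big(1-\big(\sqrt{\omega_J+\ell}-\sqrt{\omega_J}\big)^2\Big).
\]
\end{proposition}

\begin{IEEEproof}
Let $\xi(u):=\ln(u/(1-u))$ and $\xi_i:=\xi(u_i)$. For $u\in J$, concavity gives $g(u)\le g(u_2)(1-u)/(1-u_2)$ and $H(u)\ge H(u_2)u/u_2$. Together with the mirror images of these inequalities, this yields
\[
\ln\rho(u)\le\min\{\xi(u)-\xi_1,\ \xi_2-\xi(u)\}.
\]
The right side is at most $(\xi_2-\xi_1)/2\le\ln(1+\ell/b)$, which proves the first bound.

For the second, let $\phi(\xi):=\ln(1+e^\xi)$, so that $du=\phi''(\xi)\,d\xi$. The integral of the right side over $J$ is
\begin{multline*}
\phi(\xi_1)+\phi(\xi_2)-2\phi\Big(\frac{\xi_1+\xi_2}{2}\Big)\\
=-2\ln\Big(\sqrt{u_1u_2}+\sqrt{(1-u_1)(1-u_2)}\Big).
\end{multline*}
The square of the last sum equals $1-\big(\sqrt{u_2(1-u_1)}-\sqrt{u_1(1-u_2)}\big)^2$, and $u_2(1-u_1)=\omega_J+\ell$.
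\end{IEEEproof}

\subsubsection{Summation over the free intervals}

The function $\Psi$ is not superadditive, so the bounds $S_J\le\Psi(\ell_J)$ cannot simply be added. The shortfall is recovered from Propositions~\ref{prop:trunc} and~\ref{prop:interior}.

\begin{proposition}\label{prop:sum}
If $\delta<1$, then $\Gamma(P)\le\Psi(\delta)$. The inequality is strict unless $N$ is exponential.
\end{proposition}

\begin{IEEEproof}
Labels (i)--(iv) refer to Proposition~\ref{prop:psi}. By Proposition~\ref{prop:stack} and (iii), every free interval satisfies $S_J\le\Psi(\ell_J)$, and $S_J\le\ell_J$ if $\ell_J\le a_1$.

{\em Case 1: some free interval has length $\ell\ge a_1$.} The others have total length at most $\delta-\ell<a_1$. By (ii),
\[
\Gamma(P)\le\Psi(\ell)+\delta-\ell\le\Psi(\delta).
\]

{\em Case 2: all free intervals are shorter than $a_1$, and $\delta\ge3/4$.} By (iv), $\Gamma(P)\le\delta\le\Psi(\delta)$.

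{\em Case 3: all free intervals are shorter than $a_1$, and $\delta<3/4$.} Call a free interval {\em inner} if $u_1(1-u_2)\ge\ell_J/15$, and {\em outer} otherwise. For an inner interval, Proposition~\ref{prop:interior} and $\ell_J<0.56$ give
\begin{equation}\label{eq:inner}
S_J\le-\ln(1-0.6\,\ell_J)\le0.75\,\ell_J.
\end{equation}
An outer interval satisfies
\begin{equation}\label{eq:outer}
b_J\le\ell_J/4.
\end{equation}
Indeed, $u_1(1-u_2)=b_J(1-\ell_J-b_J)$ increases with $b_J$ on the range $b_J\le(1-\ell_J)/2$. So $b_J>\ell_J/4$ would give $u_1(1-u_2)>\frac14\ell_J(1-\frac54\ell_J)>\ell_J/15$.

Call an outer interval {\em left} if $u_1\le1-u_2$, and {\em right} otherwise. Let $\lambda$ and $\beta$ be the total lengths of the left and right outer intervals. After a reflection we may assume $\beta\le\lambda$. (By \eqref{eq:outer} and $\ell_J<0.56$, no outer interval has $u_1=1-u_2$.)

For a left outer interval $J$, let $\alpha_J$ be the total length of the left outer intervals lying to its left. Then $\alpha_J\le b_J$, and the intervals $(\alpha_J,\alpha_J+\ell_J)$ are disjoint subsets of $(0,\lambda)$. By Proposition~\ref{prop:stack}, the left outer intervals contribute at most $\Psi(\lambda)$ to $\Gamma(P)$. Likewise, the right ones contribute at most $\Psi(\beta)$. This is at most $\beta$ by (iii), because $\beta<3/8$.

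Let $T$ be the set of contact points and $|T|$ its Lebesgue measure. Then
\[
\delta-\lambda=\beta+\sum_{\mathrm{inner}}\ell_J+\sum_{\mathrm{tight}}\ell_J(1-v_J)+|T|.
\]
By (i), $\Psi(\delta)\ge\Psi(\lambda)+0.9(\delta-\lambda)$. Therefore
\begin{multline}\label{eq:slack}
\Psi(\delta)-\Gamma(P)\ge-0.1\beta+\sum_{\mathrm{inner}}(0.9\,\ell_J-S_J)\\
+0.9\sum_{\mathrm{tight}}\ell_J(1-v_J)+0.9\,|T|.
\end{multline}
Every term on the right except the first is nonnegative. This settles the case $\beta=0$.

Let $\beta>0$. Let $w_1$ be the supremum of the union of the left outer intervals, and $w_2$ the infimum of the union of the right ones. By \eqref{eq:outer},
\[
\beta\le\lambda\le w_1\le\tfrac54\lambda,\qquad\beta\le1-w_2\le\tfrac54\beta.
\]
Since $\lambda+\beta\le\delta<3/4$, we have $w_2-w_1>1/16$, and so
\[
k:=(w_2-w_1)/\beta>1/6.
\]
The points $w_1$ and $w_2$ are contact points. Hence $(w_1,w_2)$ is the disjoint union of inner intervals, tight intervals, and a subset of $T$. Each of these intervals has depth at least $\beta$ and length at most $k\beta$. We claim that each of these sets contributes at least $0.1/k$ times its measure to the right side of \eqref{eq:slack}.
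\begin{itemize}
\item For the subset of $T$, this holds because $0.9k>0.1$.
\item For a tight interval, Proposition~\ref{prop:trunc} gives $v_J\le k^2/(k+2)^2$. The function $0.9k\,(1-k^2/(k+2)^2)=3.6\,k(k+1)/(k+2)^2$ is increasing and exceeds $0.14$ at $k=1/6$.
\item For an inner interval, Proposition~\ref{prop:interior} and \eqref{eq:inner} give $S_J\le\min(k,0.75)\,\ell_J$. The function $k\,(0.9-\min(k,0.75))$ is concave on $[1/6,3/4]$, exceeds $0.11$ at both ends, and increases thereafter.
\end{itemize}
The total contribution of $(w_1,w_2)$ is thus at least $(0.1/k)(k\beta)=0.1\beta$. So the right side of \eqref{eq:slack} is nonnegative.

Finally, suppose that $N$ is not exponential. Then every application of Proposition~\ref{prop:stack} is strict. That proposition was applied to at least one interval, except in Case~3 when all free intervals are inner. In that situation $\beta=0$, and \eqref{eq:inner} makes the right side of \eqref{eq:slack} positive.
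\end{IEEEproof}

\subsubsection{Proof of Theorem~\ref{thm:relaxed}}

Suppose that $\Gamma$ has a supergradient $1/(2t)$ at $P$ with $t\le t_P$. Proposition~\ref{prop:t} gives $\delta\le t_P-P=a(t_P)<1$. By Proposition~\ref{prop:sum} and \eqref{eq:Cstar},
\begin{equation}\label{eq:key}
\Gamma(P)\le\Psi(\delta)\le\Psi(t_P-P)=C_*(P),
\end{equation}
and the first inequality is strict unless $N$ is exponential.

The function $D:=\Gamma-C_*$ is locally Lipschitz on $(0,\infty)$, and $D(0+)=0$. Wherever $D>0$, \eqref{eq:key} shows that every supergradient of $\Gamma$ is smaller than $1/(2t_P)=C_*'(P)$. Thus $D$ is decreasing on each component of $\{D>0\}$. But $D$ tends to zero at the left end of such a component. Hence there is no such component, and $\Gamma\le C_*$.

If $\Gamma(P)=C_*(P)$ at some $P>0$, the tangent to the concave function $C_*$ at $P$ lies above $\Gamma$ and touches it there. So $1/(2t_P)$ is a supergradient of $\Gamma$ at $P$. Then \eqref{eq:key} holds with equality, and $N$ is exponential.\done

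\subsubsection{Proof of Theorem~\ref{thm:main}}

Combine \eqref{eq:relax}, Theorem~\ref{thm:relaxed}, and \eqref{eq:achieve}.\done

\subsubsection{Proof of Corollary~\ref{cor:limits}}

By \eqref{eq:mbounds}, $P\le t_P^2/(1+t_P)$, and $P/t_P^2\to1$ as $P\to0$. Hence $C_*'(P)\le1/(2\sqrt P)$, and the ratio of the two sides tends to one as $P\to0$. Integration gives part~1.

For part~2, a Gaussian input gives $C_N(P)\ge\frac12\ln(2\pi eP)-h(N)$. Since $q_{t_P}$ has variance $1+P$,
\[
C_*(P)=h(q_{t_P})-1\le\tfrac12\ln(2\pi e(1+P))-1.
\]
Apply Theorem~\ref{thm:main} and let $P\to\infty$.\done

\begin{thebibliography}{13}

\bibitem{shannon}
C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech. J.}, vol.~27, pp. 379--423 and 623--656, 1948.

\bibitem{ihara}
S.~Ihara, ``On the capacity of channels with additive non-Gaussian noise,'' \emph{Inform. Control}, vol.~37, pp. 34--39, 1978.

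\bibitem{bm}
S.~Bobkov and M.~Madiman, ``The entropy per coordinate of a random vector is highly constrained under convexity conditions,'' \emph{IEEE Trans. Inform. Theory}, vol.~57, pp. 4940--4954, 2011.

\bibitem{mk}
A.~Marsiglietti and V.~Kostina, ``A lower bound on the differential entropy of log-concave random vectors with applications,'' \emph{Entropy}, vol.~20, no.~3, art. 185, 2018.

\bibitem{mnt}
M.~Madiman, P.~Nayar, and T.~Tkocz, ``Sharp moment-entropy inequalities and capacity bounds for symmetric log-concave distributions,'' \emph{IEEE Trans. Inform. Theory}, vol.~67, pp. 81--94, 2021.

\bibitem{zhang}
Y.~Zhang, ``Capacity of uniform noise channels under average input power constraints,'' arXiv:2607.14352, 2026.

\bibitem{mnr}
J.~Melbourne, P.~Nayar, and C.~Roberto, ``Minimum entropy of a log-concave variable for fixed variance,'' arXiv:2309.01840, 2023.

\bibitem{verdu}
S.~Verd\'u, ``The exponential distribution in information theory,'' \emph{Probl. Inform. Transm.}, vol.~32, pp. 86--95, 1996.

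\bibitem{lewis}
T.~Lewis and J.~W. Thompson, ``Dispersive distributions, and the connection between dispersivity and strong unimodality,'' \emph{J. Appl. Prob.}, vol.~18, pp. 76--90, 1981.

\bibitem{droste}
W.~Droste and W.~Wefelmeyer, ``A note on strong unimodality and dispersivity,'' \emph{J. Appl. Prob.}, vol.~22, pp. 235--239, 1985.

\bibitem{im}
P.~Ishwar and P.~Moulin, ``On the existence and characterization of the maxent distribution under general moment inequality constraints,'' \emph{IEEE Trans. Inform. Theory}, vol.~51, pp. 3322--3333, 2005.

\bibitem{bobkov}
S.~Bobkov, ``Extremal properties of half-spaces for log-concave distributions,'' \emph{Ann. Prob.}, vol.~24, pp. 35--48, 1996.

\bibitem{burdett}
K.~Burdett, ``Truncated means and variances,'' \emph{Econ. Lett.}, vol.~52, pp. 263--267, 1996.

\end{thebibliography}

\end{document}
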